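# A short proof that 1-plane graphs have compact right-angle-crossing drawings

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chaplick, Lipp, Wolff and Zink proved that NIC-plane graphs have right-angle-crossing drawings with one bend per edge on an $O(n)\times O(n)$ grid. By a separate construction, they proved that 1-plane graphs have such drawings with two bends per edge on an $O(n^3)\times O(n^3)$ grid. We give one short proof of both theorems, including preservation of the embedding and linear running time. The proof also improves the second grid to $O(n)\times O(n)$, which is optimal.

## 1. Introduction

All graphs are simple. A *1-plane graph* is a graph with an embedding, including a choice of outer face, in which every edge is crossed at most once. As usual, two crossing edges have four distinct ends, which we call the *ends of the crossing*. The graph is *NIC-plane* if any two crossings share at most one end.

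A *RAC drawing* is a polyline drawing in which all crossings are at right angles. It lies on a $W\times H$ *grid* if its vertices, bends and crossings are distinct integer points of $[0,W]\times[0,H]$.

**Theorem 1.** Every $n$-vertex NIC-plane graph has an embedding-preserving RAC drawing with at most one bend per edge on an $O(n)\times O(n)$ grid. It can be computed in $O(n)$ time.

**Theorem 2.** Every $n$-vertex 1-plane graph has an embedding-preserving RAC drawing with at most two bends per edge on an $O(n)\times O(n)$ grid. It can be computed in $O(n)$ time.

### Previous results

RAC drawings were introduced by Didimo, Eades and Liotta [5]. Bekos et al. [3] showed that every 1-planar graph has a RAC drawing with one bend per edge, but their drawings may need exponential area. The two main results of Chaplick, Lipp, Wolff and Zink [4] are Theorem 1 and the version of Theorem 2 with an $O(n^3)\times O(n^3)$ grid. I know of no later simplification or improvement of either.

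The two proofs in [4] are separate.

- The first modifies the vertex ordering of the Harel–Sardas shift algorithm while that ordering is being computed. It then analyses the resulting quadrilaterals in three cases, with calculations deferred to a thesis.
- The second assigns edges to half-lines in four cases, analyses dependencies among these edges, and refines the grid twice, using estimates from Farey sequences.

### What is new

We derive both theorems from one proposition by subdividing edges. To prove the proposition, we use a standard planar drawing algorithm without modification and read off each crossing and its two bends from a three-row table. No vertex is moved, and crossings do not interact. All calculations are included. Apart from textbook facts about planar graphs, the only external result is Felsner's theorem on crossing-free drawings, stated in Section 3.

The grid bound in Theorem 2 is also new. It answers the question in [4] of whether area $o(n^6)$ suffices. It is optimal: $\lfloor n/3\rfloor$ nested triangles have strictly nested bounding boxes, and so need width and height $\Omega(n)$ with any number of bends. We do not optimise constant factors, and ours in Theorem 1 are larger than those of [4].

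Several ingredients are borrowed. Surrounding each crossing by a 4-cycle goes back to Ringel [7]. Drawing these cycles convexly and reinserting their diagonals is the approach of [1, 3]. Subdividing edges to avoid parallel edges, and bending an edge just after its crossing, are both used in [4].

## 2. Reduction to one proposition

If edges $ac$ and $bd$ cross, we call the vertex pairs $ab$, $bc$, $cd$, $da$ the *rim pairs* of the crossing. A 1-plane graph is *loose* if no rim pair is an edge and no two crossings share a rim pair.

**Proposition 3.** Every loose 1-plane graph with $N$ vertices has an embedding-preserving RAC drawing on an $O(N)\times O(N)$ grid in which uncrossed edges are straight and crossed edges have at most one bend. It can be computed in $O(N)$ time.

We need one standard count. Suppose that $k\ge1$ crossings have $m$ ends in total. The curves from the crossings to their ends form a simple bipartite plane graph with $k+m$ vertices and $4k$ edges. Thus $4k\le 2(k+m)-4$, that is,

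$$k\le m-2. \tag{1}$$

Deleting one edge per crossing leaves a plane graph, so an $n$-vertex 1-plane graph has $O(n)$ edges.

**Proof of Theorem 1.** Subdivide every uncrossed edge once. Since two crossings share at most one end, they share no rim pair, and no rim pair is a crossed edge. Hence the new graph is loose. Apply Proposition 3 and regard the subdivision vertices as bends. ∎

**Proof of Theorem 2.** We first choose one rim pair for each crossing so that the chosen pairs are distinct.

By (1), some vertex $v$ is an end of at least one and at most three of the crossings not yet treated. From each of these crossings take the edge not incident with $v$. These are at most three distinct edges of a simple graph, so we can select a different end $w$ from each. Choose the corresponding rim pairs $vw$, and repeat with the remaining crossings. No later pair contains $v$, so all chosen pairs are distinct. With a counter at each vertex and a queue of eligible vertices, this takes linear time.

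Now subdivide every edge once. If $ac$ and $bd$ cross and $ab$ is the chosen pair, put the new vertex $c'$ between the crossing and $c$, and the new vertex $d'$ between the crossing and $d$. The rim pairs become $ab$, $bc'$, $c'd'$, $d'a$, and none of them is an edge. The first was chosen for this crossing only. Each of the others contains a vertex that is an end of no other crossing. Hence the new graph is loose.

Apply Proposition 3. Each original edge consists of two pieces, at most one of which is crossed, so it has at most two bends. ∎

It remains to prove Proposition 3. Let $G$ be a loose 1-plane graph with $N$ vertices. We may assume $N\ge3$.

## 3. Drawing the uncrossed edges

### A plane graph $H$

We construct $H$ from $G$ in three steps.

1. For each crossing of edges $ac$ and $bd$, add the cycle $abcd$, routed closely along the two crossing edges. Then add uncrossed edges between different components until the graph is connected.
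2. Delete the crossed edges. The graph stays connected, and each crossing leaves an inner face $abcd$, which we call a *quadrilateral*.
3. Triangulate every other face as follows. If its boundary walk is $u_1\dots u_k$, insert a new cycle $r_1\dots r_k$ and a new vertex $z$, and join each $r_i$ to $u_i$, $u_{i+1}$ and $z$ (indices modulo $k$). In the old outer face, let $zr_1r_2$ be the new outer face.

This takes linear time, and $H$ has $O(N)$ vertices. Since $G$ is loose, $H$ is simple, and it remains simple when the deleted diagonals are put back.

No two quadrilaterals share an edge. Therefore, across each edge of each quadrilateral lies an inner triangle $u_iu_{i+1}r_i$, which we call an *ear*. All these ears are distinct.

**$H$ is 3-connected.** Fix two vertices $u,v$. Put back one diagonal in each quadrilateral, choosing $uv$ if it is one of the two diagonals. The result $H'$ is a simple triangulation, so $H'-\{u,v\}$ is connected. Suppose a path in $H'-\{u,v\}$ uses the diagonal $ac$ of a quadrilateral $abcd$. By our choice, $\{b,d\}\ne\{u,v\}$, so the path can go through $b$ or $d$ instead. Thus $H-\{u,v\}$ is connected.

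### The drawing of $H$

We use Felsner's extension [6] of Schnyder's drawing algorithm [8]. The following statement, including the running time, is recorded in [2, Section 2]. Its last part is called the Enclosing Triangle Property there.

**Theorem (Felsner).** Let $H$ be a 3-connected plane graph with a triangular outer face and $f$ inner faces. In linear time one can compute an embedding-preserving, crossing-free, straight-line drawing of $H$ with convex faces, in which the vertices lie on the unit triangular lattice and the outer triangle is equilateral with side length $f$. For an inner face $F$, let $\Delta_F$ be the smallest triangle containing $F$ that has sides parallel to the outer triangle and points the opposite way. Then every vertex of $F$ lies on the boundary of $\Delta_F$, and none is a corner of $\Delta_F$.

Take this drawing and apply an orientation-preserving affine map that sends the outer triangle to $(0,0)$, $(200f,0)$, $(100f,200f)$. The result lies on an $O(N)\times O(N)$ grid and has the following properties.

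- **(P1)** All vertex coordinates are multiples of $100$.
- **(P2)** The triangles $\Delta_F$ differ only by translation and positive scaling. Their sides have directions $(1,0)$, $(1,2)$, $(1,-2)$. Their angles have cotangents $\frac12,\frac12,\frac34$.
- **(P3)** Each vertex of $F$ lies on exactly one side of $\Delta_F$, and each side contains a vertex of $F$.

## 4. Inserting the crossings

**Lemma 4.** The vertices of each quadrilateral $Q$ can be named $a,b,c,d$ in cyclic order so that the following holds, where $T$ is the ear at $cd$. The diagonals $ac$ and $bd$ can be drawn through the interior of the pentagon $Q\cup T$, each with at most one bend, so that they meet exactly once and cross there at a right angle. The bends and the crossing are distinct grid points and can be found in constant time.

**Proof.**

*Step 1: naming the vertices.* By (P3), one side of $\Delta_Q$ contains two vertices $a,b$ of $Q$. They are consecutive, since $Q$ is convex. Write $Q=abcd$ and $T=cdr$. Call the side of $\Delta_Q$ containing $a,b$ the *bottom*, the side containing $c$ the *right* side, and the side containing $d$ the *left* side. Use the same names for the corresponding sides of $\Delta_T$.

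Let $\lambda$ and $\rho$ be linear functions whose maxima over these triangles are attained exactly on the left side and on the right side, respectively. From $\Delta_Q$ we see that $\lambda(d)>\lambda(c)$ and $\rho(c)>\rho(d)$. The triangle $\Delta_T$ has one vertex of $T$ on each side. By these inequalities, $c$ is not on its left side and $d$ is not on its right side.

If $r$ were on the bottom of $\Delta_T$, then $c$ would be on the right and $d$ on the left. The triangles $rcd$ and $acd$ would then have the same orientation. This is impossible, because $T$ and $Q$ lie on opposite sides of $cd$.

So $c$ or $d$ is on the bottom of $\Delta_T$. By left–right symmetry we may assume that it is $d$. Then $c$ is on the right, $r$ is on the left, and both are strictly higher than $d$.

*Step 2: coordinates.* Let $\mathbf u$ be the vector among $\pm(1,0),\pm(1,2),\pm(1,-2)$ that points from $a$ towards $b$. Let $\mathbf w$ be its rotation by $90^\circ$ towards the interior of $Q$. From now on, $(x,y)$ denotes the point $a+x\mathbf u+y\mathbf w$.

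These coordinates preserve angles, and integer pairs $(x,y)$ are grid points. Since $|\mathbf u|^2\in\{1,5\}$, property (P1) shows that the new coordinates of every vertex are multiples of $20$. Write

$$a=(0,0),\qquad b=(2\ell,0),\qquad d=(s,h),\qquad t=\tfrac12(s+h).$$

Then $\ell$ and $t$ are integers, $\ell\ge10$ and $h\ge20$. Both $c$ and $r$ have height at least $h+20$.

By (P2), we may take $\lambda=\alpha y-x$ and $\rho=\beta y+x$ with $\alpha,\beta\le\frac34$. The inequalities $\lambda(d)>\lambda(a)$, $\lambda(r)>\lambda(d)$ and $\rho(c)>\rho(b)$ therefore give the following bounds, valid on each segment except at its lower end:

$$x<\tfrac34y\ \text{ on } ad,\qquad x<s+\tfrac34(y-h)\ \text{ on } dr,\qquad x>2\ell-\tfrac34y\ \text{ on } bc. \tag{2}$$

In particular, a point is interior to $Q$ if

$$0<y\le h\quad\text{and}\quad \tfrac34y\le x\le 2\ell-\tfrac34y. \tag{3}$$

*Step 3: the construction.* Draw the diagonals as the polylines $a\,e\,c$ and $b\,e'\,d$ given by this table.

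| Row | Condition | Crossing $p$ | Bend $e$ | Bend $e'$ | Segments through $p$ |
|---|---|---|---|---|---|
| 1 | $h>\ell$ | $(\ell,\ell)$ | $(\ell+1,\ell+1)$ | $(\ell-1,\ell+1)$ | $ae$ and $be'$ |
| 2 | $h\le\ell$, $s\ge0$ | $(t,t)$ | $(t+1,t+1)$ | $(t+1,t-1)$ | $ae$ and $de'$ |
| 3 | $h\le\ell$, $s<0$ | $(0,h)$ | $(0,h+1)$ | $(1,h)$ | $ae$ and $de'$ |

In each row, the two listed segments contain $p$ in their interiors. For row 2 this uses $s<t$, which follows from (2). The segments have slopes $1$ and $-1$ in rows 1 and 2, and are vertical and horizontal in row 3. So they cross at a right angle.

*Step 4: the polylines stay inside the pentagon.* In rows 1 and 2, the points $p,e,e'$ satisfy (3):

- In row 1, we have $\ell+1\le h$, and $\frac34(\ell+1)\le\ell-1$ because $\ell\ge 10$.
- In row 2, we have $0\le s<\frac34h$, so $10\le t<h\le\ell$. Hence all three points satisfy $0<y\le x\le h\le\ell$.

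By convexity, both polylines then run through the interior of $Q$.

In row 3, the points $p$ and $e'$ lie at height $h$, strictly between $d$ and the segment $bc$, by (2). They are therefore interior to $Q$. This takes care of the polyline $b\,e'\,d$ and the segment $ap$.

For $h<y\le h+1$, the horizontal line at height $y$ passes through $T$ from $dr$ to $dc$, and then through $Q$ from $dc$ to $bc$. By (2), it meets $dr$ at some $x<s+\frac34<0$, and it meets $bc$ at some $x>2\ell-\frac34(h+1)>0$. Thus the segment $pe$ is interior to $Q\cup T$. Finally, $e$ lies in $Q$ or in $T$. Both are convex and contain $c$, so $ec$ also runs through the interior of $Q\cup T$.

*Step 5: the polylines meet only at $p$.* In every row, $p$ is interior to $Q$, and the two listed segments start at consecutive vertices $v_1,v_2$ of $Q$. Write $Q=v_1v_2v_3v_4$. Measure polar angles about $p$ so that these vertices have angles

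$$0^\circ<90^\circ<\gamma<\delta<360^\circ.$$

Since $Q$ is convex, cyclically consecutive vertices are less than $180^\circ$ apart. Hence $\gamma<270^\circ$ and $\delta>180^\circ$.

Apart from $p$, the polyline from $v_1$ to $v_3$ uses only the angle $0^\circ$ and the angles between $180^\circ$ and $\gamma$. The polyline from $v_2$ to $v_4$ uses only the angle $90^\circ$ and the angles between $270^\circ$ and $\delta$. These two sets of angles are disjoint, because

$$\max(180^\circ,\gamma)<\min(270^\circ,\delta).$$

This proves the lemma. ∎

**Proof of Proposition 3.** Draw $H$ as in Section 3. For each quadrilateral, apply Lemma 4 and erase the auxiliary edge $cd$. Since all ears are distinct, the pentagons $Q\cup T$ are distinct faces of what remains of $H$. Thus the inserted diagonals have no crossings other than the intended ones.

Both in the original embedding and in the new drawing, each pair of crossing edges forms a four-armed star inside the corresponding pentagon, attached to the same four boundary vertices. The embedding is therefore preserved.

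Delete all remaining auxiliary vertices and edges. The result is a RAC drawing of $G$ on an $O(N)\times O(N)$ grid, with straight uncrossed edges and at most one bend on each crossed edge. Every step takes linear time. ∎
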